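\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand\Nn{\mathbb{N}}
\newcommand\Zz{\mathbb{Z}}
\newcommand\Qq{\mathbb{Q}}
\newcommand\Rr{\mathbb{R}}
\newcommand\Fp{\mathbb{F}_p}
\newcommand\cO{\mathcal{O}}
\newcommand\cM{\mathcal{M}}
\newcommand\W{\mathrm{W}}
\newcommand\Wb{\mathrm{W}^{\mathrm{b}}}
\newcommand\LL{\mathfrak{L}}
\newcommand\fu{\mathfrak{u}}
\newcommand\ff{\mathfrak{f}}
\newcommand\fn{\mathfrak{n}}
\newcommand\PERF{\mathrm{PERF}}
\newcommand\DIV{\mathrm{DIV}}
\newcommand\Frac{\operatorname{Frac}}
\newcommand\Conv{\operatorname{Conv}}
\newcommand\g[1]{\langle #1\rangle}
\newcommand\ol[1]{\overline{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
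\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Tilting perfectoid rings in continuous and discrete logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for all perfectoid rings, tilting is a quantifier-free
bi-interpretation in the continuous logic of normed rings. In discrete logic,
neither tilting nor untilting of perfectoid rings preserves elementary
equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. In this paper a Banach ring is a nonzero commutative ring $A$
which is complete for a power-multiplicative ultrametric norm. We call it
perfectoid if $|p|<1$ and there is a constant $\beta<1$ such that every $a\in A$
lies within $\beta|a|$ of a $p$-th power. This one condition covers perfectoid
fields and their valuation rings, perfectoid Tate rings \cite{Scholze,KL,SW},
and the integral perfectoid rings of \cite{BMS}, which may have $p$-torsion. The
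tilt
\[A^\flat=\varprojlim_{x\mapsto x^p}A\]
is a perfect Banach ring of characteristic $p$. One recovers $A$ from $A^\flat$
and one further datum, an ideal $(p-\eta)$ in the ring of bounded Witt vectors
of $A^\flat$. We call such an ideal a divisor. For fields, this is the
classification of untilts in \cite{FF}.

For fields, the correspondence has received two logical explanations. In
discrete first-order logic, Jahnke and Kartas \cite{JK} prove that tilting and
untilting over a perfectoid base field preserve elementary equivalence; see
\cite{JKV,Gitin} for more recent work. In continuous logic, Rideau-Kikuchi,
Scanlon and Simon \cite[Theorem~4.11]{RSS} prove that the valuation rings of a
perfectoid field and of its tilt are quantifier-free bi-interpretable. Their
language has a divisibility predicate and constants for a generator of the
divisor. If only the divisor is named, they obtain a bi-interpretation which is
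not claimed to be quantifier-free \cite[Remark~4.13]{RSS}. They pose the problem
of extending their theorem to perfectoid algebras. They also ask whether
perfectoid fields can be axiomatized, and untilts interpreted, in Ben Yaacov's
theory of metric valued fields \cite{BY-MVF}, where the valuation ring is not
definable \cite[Remark~4.14]{RSS}.

Our main result, Theorem~\ref{main}, solves both problems. For each $\alpha<1$,
the perfectoid Banach rings with $|p|\leq\alpha$ form an elementary class in a
language which records only norms of polynomials. On this whole class, tilting
is a quantifier-free bi-interpretation, without parameters, with the class of
perfect Banach rings equipped with a divisor. The predicates naming the divisor
are in turn quantifier-free definable from the coordinates of $\eta$. No base
field, divisibility predicate or predicate for the unit ball is used. The
valuation rings of \cite{RSS} and the projective lines of \cite{BY-MVF} are both
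special cases.

In view of \cite{JK}, one might hope to deduce that tilting and untilting of
perfectoid rings preserve discrete elementary equivalence, as they do for fields
\cite[Proposition~5.1]{RSS}. Theorem~\ref{discrete} shows that both statements
are false. There are elementarily equivalent perfectoid rings whose tilts are
not elementarily equivalent. There are also perfect rings which are elementarily
equivalent with $\eta$ named, but whose untilts are not. Thus the use of
continuous logic in Theorem~\ref{main} is essential.

The algebra behind Theorem~\ref{main} is an adaptation of Kedlaya's division
algorithm for Witt vectors \cite[\S1.4]{Kedlaya} and of \cite[\S3.6]{KL}. The
logical difficulty is that the natural domains of the interpretations are cut
out by conditions such as $|x_i|\leq|x_0|$, which are not definable. We get
around it by letting every sequence code a ball of the structure to be
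interpreted, whose radius measures how badly the conditions fail. The points are
then the balls of radius zero, and these form a definable set. The failure of
discrete transfer under tilting comes from the equation $y^p-y=a$. Its
solvability depends on $a$ to unbounded relative precision, whereas in
characteristic zero the solvability of $y^p=a$ does not.

We do not know whether untilting preserves discrete elementary equivalence of
algebras over a fixed perfectoid field, since our second example has no such
common base. Nor do we consider the questions on positive logic and on
approximation of varieties raised in \cite{RSS}.

Section~\ref{sec:logic} gives a general way of building quantifier-free
interpretations from approximations. Section~\ref{sec:rings} presents Banach
rings as metric structures and sets up the tilting equivalence in the generality
we need. The bi-interpretation is constructed in Section~\ref{sec:biint}, and
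Section~\ref{sec:cons} draws some consequences. Section~\ref{sec:discrete}
contains the two counterexamples. Throughout, $\alpha\in(0,1)$ is fixed.

\section{Some continuous logic}\label{sec:logic}

\subsection{Conventions}

We use bounded continuous logic as in \cite{BBHU}, and interpretations as in
\cite[\S2.2]{RSS}. Uniform limits of (quantifier-free) formulas are called
(quantifier-free) definable predicates. When a class of structures is under
discussion, definitions are required to be the same in all its members.

An \emph{interpretation} of $N$ in $M$ consists of a definable pseudometric
$\partial$ on a countable power $M^x$, a subset $\widetilde N\subseteq
M^x/\partial$ whose distance function is definable, and a surjective isometry
$\widetilde N\to N$ along which the basic predicates of $N$ pull back to
definable predicates. It is \emph{quantifier-free} if all these predicates are.
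Our languages have no function symbols, so the clauses on terms in
\cite[Proposition~2.12]{RSS} do not arise. Interpretations in both directions
form a \emph{bi-interpretation} if the two composite maps are definable.

We use two standard facts. First, a class closed under isomorphisms,
ultraproducts and elementary substructures is elementary. Second, on an
elementary class the quantifier-free definable predicates are the continuous
functions on the compact space of quantifier-free types. They can therefore be
defined by cases, on finitely many closed quantifier-free conditions.

\subsection{Interpretations from approximations}

Suppose that to each member $M$ of an elementary class we have attached a
complete ultrametric space $(N,d)$ of diameter at most $1$.

\begin{defn}\label{def:approx}
A \emph{system of approximations} consists of a countable tuple of variables
$x$, real numbers $1\geq\epsilon_0>\epsilon_1>\cdots$ tending to $0$,
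quantifier-free definable predicates $e_0\leq e_1\leq\cdots$ from $M^x$ to
$[0,1]$, and maps $c_n\colon M^x\to N$, such that:
\begin{enumerate}
\item[(a)] $d(c_n(x),c_m(x))\leq\epsilon_n$ whenever $n\leq m$ and $e_m(x)<1$;
\item[(b)] every point of $N$ is $\lim_n c_n(x)$ for some $x$ at which all the
$e_n$ vanish.
\end{enumerate}
Let $\omega$ be an increasing homeomorphism of $[0,1]$. A function $P\colon
M^z\times N^l\to[0,1]$, given for each $M$, is \emph{admissible with modulus
$\omega$} if:
\begin{enumerate}
\item[(c)] $P(z,a)\leq\max_i\{P(z,b),\omega(d(a_i,b_i))\}$ for all $z$, $a$ and $b$;
\item[(d)] for each $n$, the following function is quantifier-free definable:
\[P_n(z,x^1,\dots,x^l)=\max_i\{P(z,c_n(x^1),\dots,c_n(x^l)),\ \omega(\epsilon_n),\
\omega(e_n(x^i))\}.\]
\end{enumerate}
\end{defn}

The maps $c_n$ need not be continuous, and may depend on choices.

\begin{lem}\label{balls}
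Given a system of approximations, suppose that $d$ is admissible with the
identity as modulus. Then there are a quantifier-free definable pseudometric
$\partial$ on $M^x$, a quantifier-free definable set $\widetilde N\subseteq
M^x/\partial$ and a surjective isometry $c\colon\widetilde N\to N$, along which
every admissible function pulls back to a quantifier-free definable predicate.
A function which is admissible once ``quantifier-free'' is deleted from
\textup{(d)} pulls back to a definable predicate.
\end{lem}

\begin{proof}
Put $h(x)=\inf_n\max\{\epsilon_n,e_n(x)\}$. If $e_n(x)<1$ for all $n$, let
$c(x)=\lim_n c_n(x)$. Otherwise let $c(x)=c_m(x)$, where $m$ is largest with
$e_m(x)<1$, or $m=0$ if there is no such index. In all cases
$d(c_n(x),c(x))\leq\max\{\epsilon_n,e_n(x)\}$. We think of $x$ as a code for the
ball of center $c(x)$ and radius $h(x)$.

For $P$ admissible, set
\[\widetilde P(z,x^1,\dots,x^l)=\max_i\{P(z,c(x^1),\dots,c(x^l)),\ \omega(h(x^i))\}.\]
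Let $\rho_n=\max_i\{\epsilon_n,e_n(x^i)\}$ and $\rho=\max_i h(x^i)$. By (c), we
have
\[P_n(z,x^1,\dots,x^l)=\max\{P(z,c(x^1),\dots,c(x^l)),\ \omega(\rho_n)\}.\]
We claim that $\rho\leq\min_{n\leq m}\rho_n\leq\max\{\rho,\epsilon_m\}$. The
first inequality is clear. For the second, take $\rho'>\max\{\rho,\epsilon_m\}$
and let $n\leq m$ be least with $\epsilon_n<\rho'$. For each $i$ there is $n_i$
with $\max\{\epsilon_{n_i},e_{n_i}(x^i)\}<\rho'$. Then $n\leq n_i$, so
$\rho_n<\rho'$, as claimed. It follows that $\min_{n\leq m}P_n$ is within
$\omega(\epsilon_m)$ of $\widetilde P$. Hence $\widetilde P$ is definable, and
quantifier-free if the $P_n$ are.

In particular $\widetilde d(x,y)$ and $h(x)=\widetilde d(x,x)$ are
quantifier-free definable. Let
\[\partial(x,y)=\widetilde d(x,y)-\tfrac12\bigl(h(x)+h(y)\bigr).\]
Of the two numbers $\widetilde d(x,y)$ and $\widetilde d(y,x')$, the larger
bounds $\widetilde d(x,x')$ and the smaller bounds $h(y)$. So $\partial$ is a
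pseudometric. It vanishes exactly when $d(c(x),c(y))\leq h(x)=h(y)$. By (c),
$h$ and all the $\widetilde P$ therefore factor through $M^x/\partial$.

Let $\widetilde N$ be the zero set of $h$. On it we have
$\partial(x,y)=d(c(x),c(y))$ and $\widetilde P=P\circ c$. The map
$c\colon\widetilde N\to N$ is onto by (b). For $y\in\widetilde N$ we have
$\partial(x,y)\geq h(x)/2$, with equality if $c(y)=c(x)$. So the distance to
$\widetilde N$ is $h/2$.
\end{proof}

\section{Perfectoid Banach rings}\label{sec:rings}

\subsection{Banach rings as metric structures}

The norm of a Banach ring vanishes only at $0$, and satisfies
$|a-b|\leq\max\{|a|,|b|\}$, $|ab|\leq|a||b|$ and $|a^n|=|a|^n$. To obtain a
bounded structure we add a point at infinity, following the idea of
\cite{BY-unbounded}.

\begin{defn}
Let $A$ be a Banach ring and $\ol A=A\cup\{\infty\}$. For $a,b\in A$, put
\[\g a=\max\{1,|a|\},\qquad d(a,b)=\frac{|a-b|}{\g a\g b},\qquad
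d(a,\infty)=\frac1{\g a},\]
and put $\g\infty=\infty$. For $P\in\Zz[X_1,\dots,X_l]$ of degree $m_i$ in $X_i$, put
\[H_P(a)=\prod_i\g{a_i}^{m_i},\qquad \nu_P(a)=\frac{|P(a)|}{H_P(a)\prod_i\g{a_i}},\]
with $\nu_P(a)=0$ if some $a_i$ is $\infty$. The language $\LL$ consists of the
predicates $\nu_P$.
\end{defn}

Note that $|P(a)|\leq H_P(a)$, and that $d(a,\infty)$ is $\nu_P(a)$ for the
polynomial $P=1$ in one variable. If the norm is bounded by $1$, then $\infty$
is isolated and $\nu_P=|P|$ on $A$. So $A$ then carries the usual structure of a
metric ring, as in \cite{RSS}.

\begin{lem}\label{basic}
\begin{enumerate}
\item The function $d$ is a complete ultrametric on $\ol A$, and
$\nu_P(a)\leq\max_i\{\nu_P(b),d(a_i,b_i)\}$.
\item Let $\phi(a,z)\in[0,1]$ be a fixed continuous function of finitely many
norms $|Q(a,z)|$ of polynomials over $\Zz$. Suppose that $\phi(a,z)\leq
d(z_i,\infty)$ for all $i$, and put $\phi=0$ when some $z_i$ is $\infty$. Then,
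for each $r$, the function $\phi$ agrees with a quantifier-free definable
predicate on the set where all $\g{a_i}\leq r$. Either tuple may be empty.
\item For $m\geq1$, the function $d(a,b^m)$ is quantifier-free definable.
\item The structures $\ol A$ form an elementary class.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\g a\neq\g b$ then $d(a,b)=1/\min\{\g a,\g b\}$. If $\g a=\g b=r$ then
$d(a,b)=|a-b|/r^2\leq1/r$. It follows that $d$ is an ultrametric. Along a Cauchy
sequence, $\g a$ tends to infinity or is eventually constant, so $d$ is
complete. For the inequality, we change one coordinate at a time. If
$\g{a_i}\neq\g{b_i}$, then $\nu_P(a)\leq1/\g{a_i}\leq d(a_i,b_i)$. If both equal
$r<\infty$, we use $|P(a)-P(b)|\leq|a_i-b_i|H_P(a)/r$.

(2) On bounded sets, each $|Q(a,z)|$ is a continuous function of atomic
formulas. Multiply $\phi$ by a continuous function of the $\g{a_i}$ and
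$\g{z_i}$ which is $1$ when they are all at most $r'$, and $0$ when one exceeds
$2r'$. The product is quantifier-free definable. As $r'\to\infty$, it converges
to $\phi$ uniformly on the given set.

(3) Apply (2) to $d(a,b^m)-|\g a^{-1}-\g b^{-m}|$, which lies between $0$ and
$\min\{\g a^{-1},\g b^{-m}\}$.

(4) An ultraproduct of the $\ol{A_j}$ is $\ol A$, where $A$ is the ring of
bounded families modulo those whose norm tends to $0$. An elementary
substructure of $\ol A$ is closed and contains $\infty$. If it contains a tuple
$a$ from $A$, then by (2) it contains points arbitrarily close to $Q(a)$, hence
$Q(a)$ itself. So it comes from a closed subring.
\end{proof}

\subsection{Tilts and untilts}

For fields, the material of this subsection is in \cite[\S\S1.1--1.4]{Kedlaya},
including the characterization of perfectoid fields by approximate $p$-th roots.
For $\Qq_p$-algebras, see \cite[\S3.6]{KL}. We include proofs because we do not
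assume that there is a topologically nilpotent unit, and because we need uniform
estimates.

Let $S$ be a perfect Banach ring of characteristic $p$. We write Witt vectors as
$x=\sum_{i\geq0}[x_i]p^i$, and put
\[\|x\|=\sup_i|x_i|,\qquad \Wb(S)=\{x\in\W(S):\|x\|<\infty\}.\]
The coordinates of $x\pm y$ and of $xy$ are universal polynomials over $\Fp$ in
$p$-power roots of the $x_i$ and $y_i$. They are homogeneous of degree $1$ and
of bidegree $(1,1)$ respectively. Hence $\Wb(S)$ is a ring, and $\|\cdot\|$ is a
submultiplicative ultrametric norm on it. It is complete, since these
polynomials are uniformly continuous on bounded sets, so that the sum of a
series with terms tending to $0$ can be formed coordinatewise.

In any Banach ring, if $|p|\leq\beta\leq1$, then the binomial theorem and
induction give
\begin{equation}\label{powers}
|a|,|b|\leq r\ \text{ and }\ |a-b|\leq\beta r\quad\Longrightarrow\quad
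|a^{p^n}-b^{p^n}|\leq\beta^{n+1}r^{p^n}.
\end{equation}
For $s=(s^{(n)})_n\in A^\flat$, we write $s^\sharp=s^{(0)}$ and
$|s|=|s^\sharp|$. We also put $\infty^\sharp=\infty$.

\begin{fact}\label{tilt}
Let $A$ be a Banach ring with $|p|\leq\alpha$. With the addition
$(s+t)^{(n)}=\lim_j(s^{(n+j)}+t^{(n+j)})^{p^j}$, the monoid $A^\flat$ is a
perfect Banach ring of characteristic $p$. The map
\[\theta\colon\Wb(A^\flat)\to A,\qquad \sum_i[x_i]p^i\mapsto\sum_i x_i^\sharp p^i,\]
is a ring homomorphism, and $|\theta(x)|\leq\|x\|$.
\end{fact}

\begin{proof}
This is classical for complete algebraically closed fields. It passes
coordinatewise to the ring of bounded families in a product of such fields.
There the limit defining addition converges in norm, by \eqref{powers}, and
$\sharp$ is continuous, by Lemma~\ref{sharp}(3) below. So the statement passes
to closed subrings. By \cite[Theorem~1.3.1]{Berkovich}, a power-multiplicative
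norm is the supremum of the multiplicative seminorms that it dominates. Hence
every Banach ring is such a closed subring.
\end{proof}

From now on, $\omega(\delta)=\max_{j\geq0}\alpha^j\delta^{1/p^j}$. This is an
increasing homeomorphism of $[0,1]$, and $\omega(\delta)\geq\delta$.

\begin{lem}\label{sharp}
Let $\phi$ be $d$ or one of the $\nu_P$. The following hold on $\ol{A^\flat}$.
\begin{enumerate}
\item $\phi(s_1^p,\dots,s_l^p)=\phi(s_1,\dots,s_l)^p$.
\item $\max\{\phi(s_1,\dots,s_l),\alpha\}=\max\{\phi(s_1^\sharp,\dots,s_l^\sharp),\alpha\}$.
\item $d(s^\sharp,t^\sharp)\leq\omega(d(s,t))$.
\end{enumerate}
\end{lem}

\begin{proof}
We use only the ring structure on $A^\flat$ and the homomorphism $\theta$. The
first item holds because Frobenius is a ring homomorphism. The Witt vector
$P([s])-[P(s)]$ is divisible by $p$ and has norm at most $H_P(s)$. So
$|P(s^\sharp)-P(s)^\sharp|\leq\alpha H_P(s)$, which gives (2).

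In (3) we may assume that $\g s=\g t=r<\infty$, as otherwise the two distances
are equal. The $j$-th coordinate of $[s]-[t]$ is the $p^j$-th root of a form of
degree $p^j$ in $s$ and $t$ which is divisible by $s-t$. Its norm is therefore
at most $(|s-t|r^{p^j-1})^{1/p^j}\leq d(s,t)^{1/p^j}r^2$. Now apply $\theta$.
\end{proof}

\begin{defn}
A \emph{divisor} on $S$ is an ideal $I=(p-\eta)$ of $\Wb(S)$ with
$\|\eta\|\leq\alpha$. Its \emph{untilt} is $S_I=\Wb(S)/I$, with the quotient
norm. We write $|x|_I$ for the norm of the class of $x$, and $s^\sharp$ for the
class of $[s]$. As in \cite{Kedlaya}, we call $x$ \emph{stable} if
$\|x\|=|x_0|$.
\end{defn}

For $x=[x_0]+px'$, put $Tx=[x_0]+\eta x'$, so that $Tx\equiv x$ modulo $I$. Let
$\tau_n(x)\in S$ be the zeroth coordinate of $T^nx$.

\begin{lem}\label{untilt}
Let $I=(p-\eta)$ be a divisor on $S$.
\begin{enumerate}
\item If $x$ is stable, then $|x|_I=|x_0|$.
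\item For all $x$ and $n$, we have $|\tau_n(x)|\leq\|x\|$ and
\[\max\{|x|_I,\alpha^n\|x\|\}=\max\{|\tau_n(x)|,\alpha^n\|x\|\}.\]
Every element of $S_I$ has a stable representative.
\item The ring $S_I$ is a Banach ring with $|p|\leq\alpha$. For every $a\in S_I$
there is $s\in S$ with $|a-s^\sharp|\leq\alpha|a|$.
\item The map $s\mapsto((s^{1/p^n})^\sharp)_n$ is an isometric ring embedding of
$S$ in $(S_I)^\flat$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\|py\|=\|y\|$, multiplication by $p-\eta$ is an isometry. In particular
$I$ is closed.

(1) Let $x\neq0$ be stable and consider $x+(p-\eta)y$. If $\|y\|>\|x\|$, its
norm is $\|y\|$. Otherwise its zeroth coordinate $x_0-\eta_0y_0$ has norm
$|x_0|$.

(2) We have $\|Tx\|\leq\max\{|x_0|,\alpha\|x\|\}$ and
$\tau_1(x)=x_0+\eta_0x_1$. If $|x_0|>\alpha\|x\|$, it follows that $Tx$ is
stable. In particular $T$ preserves stability. If $|x_0|\leq\alpha\|x\|$, then
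$\|Tx\|\leq\alpha\|x\|$. So either $T^nx$ is stable or
$\|T^nx\|\leq\alpha^n\|x\|$, and in both cases the formula holds. If $x\notin
I$, then $|x|_I>0$, so $T^nx$ is stable for large $n$.

(3) Powers of stable elements are stable, so the quotient norm is
power-multiplicative. We have $|p|_I=|\eta|_I\leq\alpha$. If $x$ is a stable
representative of $a$, take $s=x_0$.

(4) The map is multiplicative, and isometric by (1). It is additive because
$[s+t]-([s^{1/p^j}]+[t^{1/p^j}])^{p^j}$ is divisible by $p^{j+1}$ and has norm
at most $\max\{|s|,|t|\}$.
\end{proof}

\begin{prop}\label{recognize}
Let $A$ be a Banach ring with $|p|\leq\alpha$, let $S$ be a closed perfect
subring of $A^\flat$, and let $\beta<1$. Suppose that for every $a\in A$ there
is $s\in S$ with $|a-s^\sharp|\leq\beta|a|$. Then $S=A^\flat$, and there is
$\eta\in\Wb(S)$ with $\|\eta\|\leq\alpha$ and $\theta(\eta)=p$. For any such
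$\eta$, the map $\theta$ induces an isometric isomorphism $S_{(p-\eta)}\to A$.
\end{prop}

\begin{proof}
We may assume that $\beta\geq\alpha$. Given $t\in A^\flat$, choose $s\in S$ with
$|t^\sharp-s^\sharp|\leq\beta|t|$. Applying $\theta$ to $[t]-[s]-[t-s]$ gives
$|t-s|\leq\beta|t|$. Iterating, we see that $S$ is dense, so $S=A^\flat$.

By iteration again, every $a\in A$ is a sum $\sum_ks_k^\sharp$ with
$|s_k|\leq\beta^k|a|$. So $a=\theta(x)$ for $x=\sum_k[s_k]$, and $\|x\|\leq|a|$.
Taking $a=p$ gives $\eta$. The surjection $S_{(p-\eta)}\to A$ is isometric
because $|\theta(x)|=|x_0|$ for stable $x$.
\end{proof}

\begin{cor}\label{equivalence}
The constructions $A\mapsto(A^\flat,\ker\theta)$ and $(S,I)\mapsto S_I$ are
mutually inverse, up to canonical isomorphism, between perfectoid Banach rings
with $|p|\leq\alpha$ and perfect Banach rings of characteristic $p$ with a
divisor. Moreover, a Banach ring with $|p|\leq\alpha$ is perfectoid if and only
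if $\ol A$ satisfies
\begin{equation}\label{axiom}
\sup_a\inf_b\ \max\{0,\ d(a,b^p)-\alpha\, d(a,0)\,d(a,\infty)\}=0.
\end{equation}
\end{cor}

\begin{proof}
Let $A$ be perfectoid, with constant $\beta\geq\alpha$. Given $a=a_0$, choose
inductively $a_{n+1}$ with $|a_n-a_{n+1}^p|\leq\beta|a_n|$. By \eqref{powers},
the limits $s^{(n)}=\lim_ka_{n+k}^{p^k}$ exist and define $s\in A^\flat$ with
$|a-s^\sharp|\leq\beta|a|$. The first statement now follows from
Proposition~\ref{recognize} and Lemma~\ref{untilt}, which also show that one may
take $\beta=\alpha$.

If $d(a,b^p)<1/\g a$, then $\g{b^p}=\g a$. Hence \eqref{axiom} says that
$\inf_b|a-b^p|\leq\alpha|a|$ for all $a\in A$. This implies that $A$ is
perfectoid, with any constant $\beta\in(\alpha,1)$.
\end{proof}

Let us check that the usual notions of perfectoid ring are covered.

\begin{lem}\label{examples}
\begin{enumerate}
\item A nonzero ring is perfectoid in the sense of
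\textup{\cite[Definition~3.5]{BMS}} if and only if it underlies a perfectoid
Banach ring with $|p|\leq\alpha$ whose norm is bounded by $1$.
\item Every nonzero perfectoid Tate ring is a perfectoid Banach ring for its
spectral norm. The perfectoid valuation rings of \textup{\cite[\S3]{RSS}} are
perfectoid Banach rings.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \cite[Theorem~3.10]{BS}, the rings in question are the quotients
$\W(S)/([\varpi]-pb)$, where $S$ is perfect and $\varpi$-adically complete and
$b\in\W(S)^\times$. Given these data, put
\[|s|=\inf\{\alpha^q:0\leq q\in\Zz[1/p],\ s\in\varpi^qS\}.\]
This norm is power-multiplicative because $S$ is perfect, and it defines the
$\varpi$-adic topology. Take $\eta=[\varpi]b^{-1}$. Conversely, a perfect Banach
ring with norm bounded by $1$ is $\eta_0$-adically complete, and
$\eta-p=[\eta_0]-p(1-\eta')$, where $\|\eta'\|<1$.

(2) A perfectoid Tate ring $A$ has a pseudo-uniformizer $\varpi$ which divides
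$p$ in $A^\circ$ and has compatible $p$-power roots. Frobenius is surjective on
$A^\circ/p$ \cite[Lecture~6]{SW}. The spectral norm is
$|a|=\inf\{\alpha^q:q\in\Zz[1/p],\ a\in\varpi^qA^\circ\}$. For $a\neq0$, choose
such a $q$ with $\alpha^q\leq\alpha^{-1/2}|a|$, and write $a\varpi^{-q}\equiv
b^p$ modulo $p$. Then $|a-(\varpi^{q/p}b)^p|\leq\alpha^{1/2}|a|$. The same
computation applies to valuation rings, with $\varpi^q$ replaced by a $p$-th
power dividing $a$ whose norm is close to $|a|$.
\end{proof}

\section{Bi-interpretations}\label{sec:biint}

Let $\PERF_\alpha$ be the class of $\LL$-structures $\ol A$, where $A$ is a
perfectoid Banach ring with $|p|\leq\alpha$. It is elementary, by
Lemma~\ref{basic} and Corollary~\ref{equivalence}.

Let $\LL^\sharp$ be $\LL$ with a second predicate $\nu_P^\sharp$ for each
polynomial $P$. If $I$ is a divisor on $S$, we make $\ol S$ into an
$\LL^\sharp$-structure $(\ol S,I)$ by setting
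\[\nu^\sharp_P(s_1,\dots,s_l)=\nu_P(s_1^\sharp,\dots,s_l^\sharp).\]
Up to the normalizing factor, this is the distance from $P([s_1],\dots,[s_l])$
to $I$. These predicates are uniformly continuous by Lemma~\ref{sharp}(3). They
determine $I$, since $x\in I$ if and only if $\sum_{i\leq n}x_i^\sharp p^i$
tends to $0$. Let $\DIV_\alpha$ be the class of all the structures $(\ol S,I)$.

In the rest of this section, $A$ and $(S,I)$ correspond under
Corollary~\ref{equivalence}. By a \emph{mixed predicate} we mean a function
$\nu_P(a,s^\sharp)$ of tuples $a$ from $\ol A$ and $s$ from $\ol S$.

\begin{prop}\label{tilt interp}
There is a quantifier-free interpretation of $(\ol S,I)$ in $\ol A$, uniform on
$\PERF_\alpha$, under which the mixed predicates pull back to quantifier-free
definable predicates.
\end{prop}

\begin{proof}
For $a\in A$, choose $\sigma(a)\in S$ with $|a-\sigma(a)^\sharp|\leq\alpha|a|$,
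and put $\sigma(\infty)=\infty$. For $x\in\ol A^{\,\Nn}$, set
\[\epsilon_n=\alpha^{n+1},\qquad c_n(x)=\sigma(x_n)^{p^n},\qquad
e_n(x)=\max_{j<n}\ \min\{1,\alpha^{-1}d(x_j,x_{j+1}^p)\},\]
with $e_0=0$. Note that $\alpha^{p^n}\leq\epsilon_n$. We check the conditions of
Definition~\ref{def:approx}.

Suppose that $d(x_j,x_{j+1}^p)\leq\alpha$. Then $\sigma(x_j)^\sharp$ and
$(\sigma(x_{j+1})^p)^\sharp$ are at distance at most $\alpha$. By
Lemma~\ref{sharp}, $d(c_j(x),c_{j+1}(x))\leq\alpha^{p^j}$. This gives (a). For
$s\in\ol S$, all the $e_n$ vanish at the sequence $x_n=(s^{1/p^n})^\sharp$, and
$d(c_n(x),s)\leq\alpha^{p^n}$ in the same way. This gives (b).

Let $\phi$ be $d$ or some $\nu_P$. By Lemmas~\ref{basic}(1) and~\ref{sharp},
\[\max\{\phi(c_n(x^1),\dots,c_n(x^l)),\alpha^{p^n}\}
=\max\{\phi(x^1_n,\dots,x^l_n),\alpha\}^{p^n}.\]
So $\phi$ is admissible with the identity as modulus. A mixed predicate
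satisfies (c) with modulus $\omega$, by Lemma~\ref{sharp}(3). By \eqref{powers},
we have $d(c_n(x)^\sharp,x_n^{p^n})\leq\epsilon_n$. So in (d) we may replace
each $c_n(x)^\sharp$ by $x_n^{p^n}$, and Lemma~\ref{basic}(2) applies. The
$\nu_P^\sharp$ are among the mixed predicates, so Lemma~\ref{balls} concludes
the proof.
\end{proof}

\begin{lem}\label{DIV}
The class $\DIV_\alpha$ is elementary.
\end{lem}

\begin{proof}
Interpretations commute with ultraproducts, so $\DIV_\alpha$ is closed under
ultraproducts by Proposition~\ref{tilt interp}. An elementary substructure of
$(\ol S,I)$ comes from a closed subring $S'$. This subring is perfect, because
$s\mapsto s^{1/p}$ is a definable function. Let $A'\subseteq A$ be the closure
of the subring generated by the $s^\sharp$ with $s\in S'$, so that $S'\subseteq
A'^\flat$.

Let $a=P(s^\sharp)\neq0$, where $s$ is a tuple from $S'$. The function $y\mapsto
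|a-y^\sharp|$ is definable over $s$ on bounded sets, and it takes a value at
most $\alpha|a|$ on $S$. So it takes a value at most $\alpha^{1/2}|a|$ on $S'$.
By density, the same holds for all $a\in A'$. By Proposition~\ref{recognize},
$A'$ is perfectoid with tilt $S'$. The substructure is therefore the member of
$\DIV_\alpha$ attached to $A'$.
\end{proof}

\begin{prop}\label{untilt interp}
There is a quantifier-free interpretation of $\ol A$ in $(\ol S,I)$, uniform on
$\DIV_\alpha$, under which the mixed predicates pull back to quantifier-free
definable predicates.
\end{prop}

\begin{proof}
For $x\in\ol S^{\,\Nn}$, set
\[\epsilon_n=\alpha^n,\qquad
f_n(x)=\max_{0\leq j\leq n}\frac{d(x_0,\infty)-d(x_j,\infty)}{(1-\alpha)\alpha^n},
\qquad e_n=\min\{1,f_n\}.\]
Suppose that $f_n(x)\leq1$ and $\g{x_0}\leq\alpha^{-n}$. Then
$\g{x_j}\leq\alpha^{-1}\g{x_0}$ for $j\leq n$, and we put
\[c_n(x)=\sum_{j\leq n}x_j^\sharp p^j.\]
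If moreover $f_n(x)<1$, then $|x_j^\sharp p^j|<\alpha^{j-1}\g{x_0}$ for $1\leq
j\leq n$, and so $\g{c_n(x)}=\g{x_0}$. For all other $x$, put $c_n(x)=\infty$.

Let $n\leq m$ and $e_m(x)<1$. If $\g{x_0}>\alpha^{-n}$, then $c_n(x)$ and
$c_m(x)$ are both within $\alpha^n$ of $\infty$. Otherwise
$|c_m(x)-c_n(x)|\leq\alpha^n\g{x_0}$. This gives (a). For (b), take the
coordinates of a stable representative of a given element of $A$, and take
$x_0=\infty$ for the point $\infty$.

Let $P$ be $d$ or a mixed predicate. It satisfies (c) with the identity as
modulus, by Lemma~\ref{basic}(1). To check (d), we distinguish three closed
conditions on each argument $x$.
\begin{itemize}
\item If $f_n(x)\geq1$, then $P_n=1$.
\item If $f_n(x)\leq1$ and $\g{x_0}\geq\alpha^{-n}$, then
$d(c_n(x),\infty)\leq\max\{\epsilon_n,e_n(x)\}$. So replacing $c_n(x)$ by
$\infty$ does not change $P_n$.
\item If $f_n(x)\leq1$ and $\g{x_0}\leq\alpha^{-n}$, then $x_0,\dots,x_n$ have
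norm at most $\alpha^{-n-1}$, and $c_n(x)$ is a fixed polynomial in the
$x_j^\sharp$.
\end{itemize}
The proof of Lemma~\ref{basic}(2) applies in $\LL^\sharp$ to norms of the form
$|Q(s^\sharp)|$. So $P_n$ is quantifier-free definable in each of the finitely
many cases, hence everywhere. We conclude by Lemma~\ref{balls}.
\end{proof}

\begin{thm}\label{main}
Fix $\alpha\in(0,1)$.
\begin{enumerate}
\item The classes $\PERF_\alpha$ and $\DIV_\alpha$ are elementary. Among Banach
rings, $\PERF_\alpha$ is axiomatized by $|p|\leq\alpha$ and \eqref{axiom}.
\item Tilting, $A\mapsto(A^\flat,\ker\theta)$, and untilting, $(S,I)\mapsto
S_I$, form a quantifier-free bi-interpretation without parameters between
$\PERF_\alpha$ and $\DIV_\alpha$.
\item Write $I=(p-\sum_i[\eta_i]p^i)$ with $|\eta_i|\leq\alpha$. Then each
$\nu_P^\sharp$ is quantifier-free definable in $\LL$ with constants for the
$\eta_i$, by a formula independent of $S$ and $\eta$. In particular, $\ol{S_I}$
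is quantifier-free interpretable in the $\LL$-structure $\ol S$, uniformly in
the parameters $\eta_i$.
\end{enumerate}
\end{thm}

\begin{proof}
We have proved (1), and constructed the two interpretations in (2). Let $\cM$ be
the structure with sorts $\ol A$ and $\ol S$, the predicates $\nu_P$ on each
sort, and the mixed predicates. By Propositions~\ref{tilt interp}
and~\ref{untilt interp} and induction on formulas, every definable predicate of
$\cM$ pulls back to a definable predicate of $\ol A$, and also to one of $(\ol
S,I)$. Here the variables of the interpreting sort are left unchanged. It
therefore suffices to show that the two interpretation maps are definable in
$\cM$. Indeed, pulling back either one along the other then shows that the
composites are definable.

We apply the last sentence of Lemma~\ref{balls} in $\cM$ to the function
$d(z,\cdot)$, where $z$ ranges over the sort being interpreted. The maps
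$\sharp$ and $s\mapsto s^{1/p}$ are definable in $\cM$. For tilting, condition
(d) follows from the identity
\[\max\{d(z,c_n(x)),\alpha^{p^n}\}=\max\{d((z^{1/p^n})^\sharp,x_n),\alpha\}^{p^n}.\]
For untilting, it follows from the same three cases as in
Proposition~\ref{untilt interp}, since polynomial maps are definable on bounded
sets. This proves (2).

For (3), let $x=P([s_1],\dots,[s_l])$, so that $\|x\|\leq H_P(s)$. By
Lemma~\ref{untilt}(2), the number $\nu_P^\sharp(s)$ is within $\alpha^n$ of
\[\phi_n(s)=\frac{|\tau_n(x)|}{H_P(s)\prod_i\g{s_i}},\]
and $\phi_n(s)\leq d(s_i,\infty)$ for all $i$. The operator $T$ involves only
ring operations and a shift of coordinates. So $\tau_n(x)=Q(s,\eta_0,\dots,
\eta_k)^{1/p^m}$, where $k$, $m$ and the polynomial $Q$ over $\Fp$ depend only
on $P$ and $n$. Thus $|\tau_n(x)|=|Q(s,\eta_0,\dots,\eta_k)|^{1/p^m}$, and
$\phi_n$ is quantifier-free definable by Lemma~\ref{basic}(2).
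\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{Fields and valuation rings}

Suppose that the norm of $S$ is multiplicative, and that $S$ is a field or a
valuation ring. Products of stable elements are then stable, so the norm of
$S_I$ is multiplicative. If $x\neq0$ is stable, then $Tx=[x_0](1+y)$ with
$y\in\Wb(S)$ and $\|y\|\leq\alpha$. So every element of $S_I$ is a unit times
some $s^\sharp$, and $S_I$ is a field or a valuation ring accordingly. The
converse is clear from the multiplicative description of the tilt.

Restricted to valuation rings, Theorem~\ref{main} thus recovers the
bi-interpretation of \cite{RSS}. In our relational languages, it is
quantifier-free with neither the divisibility predicate nor a choice of
generator. Restricted to fields, the theorem answers the questions in
\cite[Remark~4.14]{RSS}.

\begin{cor}
In Ben Yaacov's language for metric valued fields, the perfectoid fields with
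$|p|=\alpha$ form an elementary class. Tilting and untilting form a
quantifier-free bi-interpretation between $\mathbb P^1(K)$ and $(\mathbb
P^1(K^\flat),\ker\theta)$. Moreover, $\mathbb P^1(K)$ is quantifier-free
interpretable in $\mathbb P^1(K^\flat)$ with parameters $\eta_i$.
\end{cor}

\begin{proof}
For a field $K$, the space $\ol K$ is $\mathbb P^1(K)$ with the metric of
\cite{BY-MVF}. The predicates there are the continuous extensions $\mu_P$ of
$|P|/H_P$. We need only check that they give the same quantifier-free definable
predicates as $\LL$.

We have $\nu_P=\mu_P\prod_id(a_i,\infty)$. Conversely, $\mu_P$ is
quantifier-free definable in $\LL$ on bounded sets. If $\g{a_1}\geq r>1$, then
$\mu_P(a)$ is within $1/r$ of $\mu_{P_1}(a_2,\dots,a_l)$ times a monomial in the
$d(a_i,\infty)$, where $P_1$ is the leading coefficient of $P$ in $X_1$. The
same holds for the other variables. We conclude by induction on $l$, using a
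partition of unity and letting $r$ tend to infinity.
\end{proof}

\subsection{Continuous elementary equivalence}

\begin{cor}\label{cont equiv}
Let $A$ and $A'$ be perfectoid Banach rings with $|p|\leq\alpha$.
\begin{enumerate}
\item They are elementarily equivalent in $\LL$ if and only if their tilts are
elementarily equivalent in $\LL^\sharp$.
\item An isometric embedding $A\to A'$ is elementary in $\LL$ if and only if
$A^\flat\to A'^\flat$ is elementary in $\LL$.
\end{enumerate}
\end{cor}

\begin{proof}
Both statements, with $\LL^\sharp$ on the tilts, follow from
Theorem~\ref{main}(2). In (2), a generator $p-\eta$ of the divisor on $A^\flat$
also generates the divisor on $A'^\flat$, by Proposition~\ref{recognize}. So
Theorem~\ref{main}(3) lets us replace $\LL^\sharp$ by $\LL$.
\end{proof}

\section{Discrete elementary equivalence}\label{sec:discrete}

We now show that Corollary~\ref{cont equiv}(1) has no analogue in discrete
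logic. In this section $\equiv$ denotes discrete elementary equivalence. The
perfectoid rings that we construct have norm bounded by $1$, so they are
perfectoid in the sense of \cite{BMS}.

Ultrafilters $\fu$ are nonprincipal and live on countable sets. We write $V^\fu$
for the discrete ultrapower and $V_\fu$ for the continuous one. Valuation rings
denoted by $V$ or $U$ are complete for a nontrivial multiplicative norm bounded
by $1$. A \emph{pair} $(V,U)$ is an isometric inclusion $U\subseteq V$ of two
such rings, with $U=V\cap\Frac U$. It is a discrete structure with a predicate
for $U$, and a metric structure with a predicate for the distance to $U$.

\subsection{Pairs in characteristic zero}

Call an extension $(L,K,w)$ of valued fields, $K\subseteq L$, \emph{separated}
if every finite-dimensional $K$-subspace of $L$ has a basis of units whose
residues are linearly independent over the residue field $Kw$. This forces
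$wL=wK$. The next lemma is a form of Leloup's Ax--Kochen--Ershov principle for
pairs \cite{Leloup}; see also \cite{HRK}. We derive the version we need from the
following classical fact, which is contained in \cite[Theorem~7.1]{Kuhlmann}.

\begin{fact}\label{embedding}
Let $E\subseteq E_1$ be countable valued fields of residue characteristic zero,
with $wE_1/wE$ torsion-free. Let $f$ embed $E$ in an $\aleph_1$-saturated
henselian nontrivially valued field $L'$. Let $\rho\colon wE_1\to wL'$ and
$\sigma\colon E_1w\to L'w$ be embeddings extending those induced by $f$. Then
$f$ extends to an embedding of $E_1$ which induces $\rho$ and $\sigma$.
\end{fact}

\begin{lem}\label{AKE}
Let $(L,K,w)$ and $(L',K',w)$ be separated extensions of henselian fields of
residue characteristic zero, with nontrivial divisible value groups. Expand the
residue structures $(Lw,Kw)$ and $(L'w,K'w)$ by finitely many predicates, and
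suppose that the expansions are elementarily equivalent. Then the two
extensions, with these predicates, are elementarily equivalent.
\end{lem}

\begin{proof}
We may assume that both are $\aleph_1$-saturated. Call a finite family in $L$
\emph{good} if it consists of units whose residues are linearly independent over
$Kw$. Consider countable subfields $K_0\subseteq L_0$ of $L$, with $K_0\subseteq
K$ and $wK_0$ divisible, such that every finite-dimensional $K_0$-subspace of
$L_0$ has a good basis. Then $L_0\cap K=K_0$. We show that the isomorphisms
$f\colon(L_0,K_0)\to(L_0',K_0')$ between such substructures, whose residue maps
are elementary, form a back-and-forth system. The identity of $\Qq$ is one of
them.

Given $f$ and $a\in L$, let $(L_1,K_1)$ be a countable elementary substructure
containing $L_0$ and $a$. It is again of the above kind. By saturation, the maps
induced by $f$ extend to an embedding $\rho$ of $wL_1$ and to an elementary map
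$\sigma$ on $L_1w$. By Fact~\ref{embedding}, the restriction of $f$ to $K_0$
extends to $g\colon K_1\to K'$, compatibly with $\rho$ and $\sigma$.

Every element of the ring $L_0[K_1]$ has the form $\sum_ib_ic_i$, with $(b_i)$ a
good family in $L_0$ and $c_i\in K_1$. Its value is $\min_iw(c_i)$. The family
$(f(b_i))$ is good too, because the residue map is elementary. Hence $f$ and $g$
glue to a valued field embedding of the compositum $L_0K_1$, compatible with
$\rho$ and $\sigma$. Since $w(L_0K_1)=wL_1$, Fact~\ref{embedding} extends it to
$L_1$. This extension preserves good families, so it belongs to the system.
\end{proof}

\begin{prop}\label{pairs0}
Let $(V,U)$ and $(V',U')$ be pairs with $0<|p|<1$.
\begin{enumerate}
\item If they are elementarily equivalent as metric structures, then
$(V,U)\equiv(V',U')$.
\item Let $X\subseteq V_\fu$ and $X'\subseteq V_{\fu'}$ be subsets with
$(V_\fu,X)\equiv(V_{\fu'},X')$. Then $V^\fu\equiv V^{\fu'}$, with predicates for
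the preimages of $X$ and $X'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L=\Frac V^\fu$ and $K=\Frac U^\fu$, and let $w$ be the valuation with ring
$V^\fu[1/p]$. On both fields it coarsens an ultrapower of a complete valuation
of rank one, so it is henselian. The residue fields are $\Frac V_\fu$ and $\Frac
U_\fu$, which have characteristic zero. Both value groups are the quotient of
$\Rr^\fu$ by its bounded elements, which is nontrivial and divisible.

A finite-dimensional normed space over a complete field has almost orthogonal
bases \cite[\S2.6]{BGR}. After rescaling, every finite-dimensional $\Frac
U$-subspace of $\Frac V$ therefore has a basis $(b_i)$ such that
\[|p|^2\max_i|c_i|\leq\Bigl|\sum_ib_ic_i\Bigr|\leq\max_i|c_i|
\qquad\text{for all }c_i\in\Frac U.\]
By \L o\'s's theorem, $(L,K,w)$ is separated.

(1) The metric structures $(V_\fu,U_\fu)$ and $(V'_\fu,U'_\fu)$ are elementarily
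equivalent and $\aleph_1$-saturated. Finite tuples with the same continuous type
form a back-and-forth system between them, and such tuples satisfy the same
discrete atomic formulas. So $(V_\fu,U_\fu)\equiv(V'_\fu,U'_\fu)$. Apply
Lemma~\ref{AKE}, with a predicate for $V_\fu$ on the residue field. This gives
$(V^\fu,U^\fu)\equiv(V'^\fu,U'^\fu)$.

(2) Apply Lemma~\ref{AKE} to the trivial extension $(L,L,w)$ and its analogue
for $\fu'$, with predicates for $V_\fu$ and $X$ on the residue field.
\end{proof}

\subsection{Pairs in positive characteristic}

Proposition~\ref{pairs0}(1) fails for perfect pairs of characteristic $p$. Put
$\wp(y)=y^p-y$. For a pair $(V,U)$, let $\varphi(b,s,x)$ be the formula
\[\forall c\in U\quad \frac{c}{s(b-x)}\in\wp(\Frac V).\]
Let $\psi$ be the sentence saying that there is $b\in V$ such that:
\begin{itemize}
\item $b-x$ is a unit for all $x\in U$;
\item for every nonzero $s\in U$ there is $x\in U$ with $\varphi(b,s,x)$;
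\item no $x\in U$ satisfies $\varphi(b,s,x)$ for all nonzero $s\in U$.
\end{itemize}

\begin{lem}\label{psi false}
If $(V,U)$ is a pair of characteristic $p$, then $\psi$ is false in $(V_\fu,U_\fu)$.
\end{lem}

\begin{proof}
Fix $t\in U$ with $0<|t|<1$, and let $b\in V_\fu$ satisfy the first two
conditions. By completeness, $tV_\fu\subseteq\wp(V_\fu)$. Moreover, if
$\wp(y)\in t^{-n}V_\fu$ then $y\in t^{-n}V_\fu$. So $\varphi(b,t^n,x)$ is
equivalent to
\[\forall c\in U_\fu\ \exists y\in V_\fu\qquad
(b-x)(y^p-t^{n(p-1)}y)\equiv t^{n(p-1)}c\pmod{t^{np+1}}.\]
The kernel of $V^\fu\to V_\fu$ is $\bigcap_mt^mV^\fu$. Hence this is a
first-order condition on lifts of $b$ and $x$ to $(V^\fu,U^\fu)$. These
conditions on $x$ get stronger with $n$, and each is satisfiable. By
$\aleph_1$-saturation of $(V^\fu,U^\fu)$, some $x$ satisfies them all. Every
nonzero $s\in U_\fu$ divides a power of $t$, so the third condition fails.
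\end{proof}

\begin{lem}\label{psi true}
There are perfectoid fields $E_0\subseteq E$ of characteristic $p$, and $t\in
E_0$ with $|t|=\alpha$, such that $\psi$ is true in $((\cO_E)_\fu,\cO_{E_0})$.
\end{lem}

\begin{proof}
For a perfect field $l$, let $l\{t\}$ be the completed perfection of $l((t))$.
It consists of the series $\sum_{\gamma\in\Zz[1/p]}y_\gamma t^\gamma$ with only
finitely many nonzero terms below any given exponent. Let $k$ be an infinite
perfect field of characteristic $p$, let $x_1,x_2,\dots$ be distinct elements of
$k$, and let $b$ be transcendental over $k$. Put
\[E_0=k\{t\},\qquad F=k(b)^{\mathrm{perf}}\{t\},\qquad
G=\sum_{n\geq1}\frac{\cO_{E_0}}{t^n(b-x_n)}\subseteq F,\]
where $G$ consists of finite sums. Let $E$ be the completion of
$F'=F(\wp^{-1}G)$. The first condition in $\psi$ is clear. For the second, take
$x=x_n$, where $s$ divides $t^n$.

If $y\in F$ lies in $\wp(\Frac(\cO_E)_\fu)$, then it is at distance less than
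$1$ from $\wp(F')$. So it lies in $\wp(F')$, by Hensel's lemma. By
Artin--Schreier theory, it then lies in $G+\wp(F)$. It remains to show that for
each $x\in\cO_{E_0}$ there is $N$ with $t^{-N}(b-x)^{-1}\notin G+\wp(F)$.

Write $x=\bar x+\delta$ with $\bar x\in k$ and $|\delta|<1$. If $\bar x=x_n$,
take $N=n+1$. If $\bar x$ is none of the $x_n$, take $N=1$. Put $z=b-\bar x$,
and expand elements of $k(b)^{\mathrm{perf}}$ in the perfection of $k((z))$. For
$y\in F$, let $y_{\gamma,i}\in k$ be the coefficient of $t^\gamma z^i$, and set
\[\lambda(y)=\sum_{j\in\Zz}\bigl(y_{-Np^j,\,-p^j}\bigr)^{1/p^j}.\]
This sum is finite, because $y$ has finitely many terms with $\gamma<0$. The map
$\lambda$ is additive and $\lambda(y^p)=\lambda(y)$, so $\lambda$ vanishes on
$\wp(F)$.

It also vanishes on $G$. Indeed, if $x_n\neq\bar x$, then no negative power of
$z$ occurs in the $n$-th summand. If $x_n=\bar x$, then only $z^{-1}$ occurs,
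and all exponents of $t$ are at least $-n>-N$. On the other hand,
\[t^{-N}(b-x)^{-1}=t^{-N}\sum_{m\geq0}\delta^mz^{-m-1}.\]
Here the exponents of $z$ are integers and those of $t$ are at least $-N$. So
only $j=0$ contributes, and $\lambda$ takes the value $1$.
\end{proof}

\subsection{Coding pairs in rings}

Let $J$ be countably infinite, and let $\ff$ be a proper filter on $J$
containing the cofinite sets. Let $\Pi=\prod_{j\in J}V_j$ be a product of
valuation rings, with the supremum norm. Let $\fn$ be the ideal of families
whose norm tends to $0$ along $\ff$. For a subring $U\subseteq\Pi/\fn$, let
$B(U)$ be its preimage in $\Pi$. We say that $U$ is \emph{pure} if
$U\neq\Pi/\fn$ and, for $a\in U\setminus\{0\}$ and $f\in\Pi/\fn$, the condition
$af\in U$ implies $f\in U$.

\begin{lem}\label{coding}
\begin{enumerate}
\item Suppose that the $V_j$ are perfectoid with $|p|\leq\alpha$, and that $U$
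is a closed perfectoid subring. Then $B(U)$ is perfectoid. Its tilt is
$B(U^\flat)$, formed inside $\prod_jV_j^\flat$.
\item For every sentence $\chi$ about a ring with a subring, there is a sentence
$\chi^*$ in the language of rings with the following property. For all data as
above with $U$ pure, $B(U)\models\chi^*$ if and only if $(\Pi/\fn,U)\models\chi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f\in B(U)$ be nonzero. Since $U$ is perfectoid, there is $g\in B(U)$
such that $|f(j)-g(j)^p|\leq\alpha^{1/2}|f|$ on a set in $\ff$. Changing $g$ off
that set, we obtain this inequality everywhere. So $B(U)$ is perfectoid.

Its tilt is the preimage of $U^\flat$ under the map
$\prod_jV_j^\flat\to(\Pi/\fn)^\flat$. The kernel of this map consists of the
families tending to $0$ along $\ff$, and the induced map on the quotient is
isometric. It is onto by Proposition~\ref{recognize}, applied to its image.

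(2) Put $B=B(U)$. The primitive idempotents $e$ of $B$ are the coordinate
idempotents, and the rings $eB$ are the $V_j$. So $g$ divides $h$ in $\Pi$ if
and only if $eg$ divides $eh$ in $B$ for all such $e$. We call this definable
relation \emph{local divisibility}.

Call $g\in B$ \emph{special} if it is not a zero divisor, and it locally divides
some $h\in B$ without dividing it in $B$. We claim that the special elements are
the elements of $\fn$ with no zero coordinate. For such an element $g$, take
$h=gf$ with $f\in\Pi\setminus B$. Conversely, if $g\notin\fn$ and $gf\in B$,
then $f\in B$ by purity. This proves the claim.

Special elements exist, since $J$ is countable. Fix one, say $g$. The map
$f\mapsto gf$ identifies $\Pi$ with the set of elements of $B$ locally divisible
by $g$, and it identifies $B$ with $gB$. Addition and multiplication of $\Pi$
become definable. Finally, $\fn$ is the set of $\Pi$-multiples of special
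elements, as one sees by replacing zero coordinates by those of $g$. So the same
formulas interpret $(\Pi/\fn,U)$ in $B$, for every special parameter $g$.
\end{proof}

The next lemma is a variant of the Feferman--Vaught theorem \cite{FV}.

\begin{lem}\label{FV}
Let $V$ be a ring, and let $\fu$ and $\fu'$ be ultrafilters on $J$ and $J'$.
Suppose that $(V^\fu,X)\equiv(V^{\fu'},X')$. Then $V^J\equiv V^{J'}$, with
predicates for the preimages of $X$ and $X'$.
\end{lem}

\begin{proof}
Replace the ring operations by their graphs, and write $\equiv_n$ for agreement
on formulas of quantifier rank at most $n$. Say that finite tuples $f$ from
$V^J$ and $g$ from $V^{J'}$ are \emph{$n$-matched} if
\[(V^\fu,X,f)\equiv_n(V^{\fu'},X',g)\]
and there is a bijection $\pi\colon J\to J'$ with $(V,f(j))\equiv_n(V,g(\pi j))$
for all $j$. The empty tuples are $n$-matched for all $n$, and $0$-matched
tuples satisfy the same atomic formulas. By symmetry, it suffices to show that
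if $f$ and $g$ are $(n+1)$-matched and $f'\in V^J$, then $ff'$ and $gg'$ are
$n$-matched for some $g'$.

Choose $g'$ such that $(V^\fu,X,ff')\equiv_n(V^{\fu'},X',gg')$. In the language
of $V$, let $\tau$ be the rank $n+1$ type of $f$ in $V^\fu$, and let $\tau'$ be
the rank $n$ type of $ff'$. The set of $j$ such that $f(j)$ has type $\tau$ and
$(ff')(j)$ has type $\tau'$ belongs to $\fu$. The corresponding set for $g$ and
$gg'$ belongs to $\fu'$. Choose subsets $Z$ and $Z'$ of these two sets, each
infinite and of infinite complement in it, with $Z'\in\fu'$.

We may modify $\pi$ on the indices of type $\tau$ so that $\pi(Z)=Z'$. For
$j\notin Z$, redefine $g'(\pi j)$ so that $(V,(ff')(j))\equiv_n(V,(gg')(\pi
j))$. This equivalence already holds for $j\in Z$, and the class of $g'$ modulo
$\fu'$ is unchanged.
\end{proof}

\subsection{The counterexamples}

\begin{thm}\label{discrete}
\begin{enumerate}
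\item There are $p$-torsion-free perfectoid rings $R\equiv R'$ such that
$R^\flat\not\equiv R'^\flat$, in the language of rings.
\item There are $p$-torsion-free perfectoid rings $R=\W(S)/(p-\eta)$ and
$R'=\W(S')/(p-\eta')$ such that
\[(S,\eta_0,\eta_1,\dots)\equiv(S',\eta'_0,\eta'_1,\dots)
\qquad\text{and}\qquad R\not\equiv R'.\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) Take $E_0\subseteq E$ and $t$ from Lemma~\ref{psi true}. Let $U\subseteq V$
be the untilts of $\cO_{E_0}\subseteq\cO_E$ along $p-[t]$. Let $\fu$ be an
ultrafilter on $\Nn$, and let $\fu'=\fu\otimes\fu$. The continuous ultrapower of
the pair $(V_\fu,U)$ is $(V_{\fu'},U_\fu)$. Using the filters $\fu$ and $\fu'$,
put
\[R=B(U)\subseteq V^\Nn,\qquad R'=B(U_\fu)\subseteq V^{\Nn\times\Nn}.\]
These rings are perfectoid by Lemma~\ref{coding}(1). By
Proposition~\ref{pairs0}(1), we have $(V_\fu,U)\equiv(V_{\fu'},U_\fu)$.
Proposition~\ref{pairs0}(2) and Lemma~\ref{FV} then give $R\equiv R'$.

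By Lemma~\ref{coding}(1), the ring $R^\flat$ is obtained in the same way from
the pair $((\cO_E)_\fu,\cO_{E_0})$, and $R'^\flat$ from the continuous
ultrapower of this pair. In both pairs the smaller ring is pure. By
Lemmas~\ref{psi true} and~\ref{psi false}, the sentence $\psi^*$ is true in
$R^\flat$ and false in $R'^\flat$.

(2) Say that a valuation ring has property $(\dagger)$ if it contains all
$p$-power roots of unity and a compatible system of $p$-power roots of $p$. We
first find untilts without this property which converge to one with it.

Let $V$ be the valuation ring of the completion of $\mathbb
C_p(Y^{1/p^\infty})$ for the Gauss norm, normalized by $|p|=\alpha$. It has
property $(\dagger)$, and $V=\W(V^\flat)/(p-[t])$, where $t^\sharp=p$. The unit
$1+(\zeta_p-1)^pY$ is not a $p$-th power, because $y^p-y=Y$ has no solution in
the residue field. Lift this unit to $\W(V^\flat)$ and divide by the
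Teichm\"uller lift of the zeroth coordinate. We obtain $u\in1+p\W(V^\flat)$ such
that $\theta(u)$ is not a $p$-th power. By Hensel's lemma, it is not a $p$-th
power modulo $p^3$ either. For $n\geq2$, put
\[\eta^{(n)}=[t]u^{p^n},\qquad V_n=\W(V^\flat)/(p-\eta^{(n)}).\]
Since $\eta^{(n)}\equiv[t]$ modulo $p^{n+1}$, we have $V_n/p^3=V/p^3$. So the
image $u_n$ of $u$ in $V_n$ is not a $p$-th power. If $V_n$ had property
$(\dagger)$, then $u_n^{p^n}=p/t^\sharp$ would be $y^{p^{n+1}}$ for some $y$.
Then $u_n/y^p$ would be a $p$-power root of unity, hence a $p$-th power. This is
impossible, so $V_n$ does not have property $(\dagger)$.

Let $\Conv(V)$ be the ring of convergent sequences in $V$. It is $B(V)$ for the
cofinite filter on $\Nn$, and the subring $V$ of constants is pure. Put
\[R=\prod_{n\geq2}\Conv(V_n),\qquad R'=\Conv(V)\times R.\]
These rings are perfectoid, and both tilts are countable powers of
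$\Conv(V^\flat)$. We take $\eta=(\eta^{(n)})_n$ and $\eta'=([t],\eta)$. For each
$m$, all but finitely many $\eta^{(n)}$ have the same coordinates as $[t]$ up to
index $m$. So a reindexing of the factors is an isomorphism
$(S,\eta_0,\dots,\eta_m)\cong(S',\eta_0',\dots,\eta_m')$. This gives the
required elementary equivalence.

It remains to distinguish $R$ from $R'$. For $f\in\Pi/\fn$, let $X_f$ be the set
of $a\in U$ such that $f-a$ is killed by some nonzero element. Let $\chi$ say
that for some $f$, the set $X_f$ contains $p$ and a primitive $p$-th root of
unity, and each of its elements has a $p$-th root in $X_f$. This sentence
implies $(\dagger)$ for $U$. Conversely, it holds in $(V^\Nn/\fn,V)$. Indeed,
the set $X=\{p^{1/p^m},\zeta_{p^{m+1}}:m\geq0\}$, formed from compatible roots,
is closed in $V$. If $f$ lists each element of $X$ infinitely often, then
$X_f=X$.

For an idempotent $e$ of $R$ or $R'$, the corresponding direct factor is a
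countable product of valuation rings and of rings of convergent sequences. Call
$e$ \emph{small} if local divisibility coincides with divisibility in this
factor. This happens exactly when no ring of convergent sequences occurs. So
exactly one occurs if and only if $e$ is not small, but one of $e_1,e_2$ is
small whenever $e$ is the sum of orthogonal idempotents $e_1$ and $e_2$. This is
a first-order condition on $e$. When it holds, the factor is $B(V_n)$ or $B(V)$,
for the filter generated by the cofinite subsets of the index set of that ring
of sequences.

Consider the sentence saying that some such factor satisfies $\chi^*$. By
Lemma~\ref{coding}(2), it is true in $R'$ and false in $R$.
\end{proof}

\begin{rem}
The rings in Theorem~\ref{discrete}(1) are even elementarily equivalent over the
perfectoid valuation ring $U$. Finitely many constants from $U$ can be carried
through the whole proof. One starts the back-and-forth of Lemma~\ref{AKE} from
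the field they generate, on which $w$ is trivial. So the transfer theorem of
\cite{JK} over a perfectoid base does not extend from fields to rings either.
\end{rem}

\end{document}
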